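\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\eE}{\mathbf{e}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Flux}{Flux}

\title{The Least Area Property of the Catenoid from Parseval's Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53A10}

\begin{document}
\begin{abstract}
In this note, we give a short proof of a theorem of Bernstein and Breiner: among the embedded minimal annuli spanning a slab, the symmetric marginally stable piece of a catenoid has the least area, and it is the only minimizer up to translation. Parseval's identity writes the area as a weighted sum of squares of Laurent coefficients, and the constant term of the conformality relation bounds this sum from below. The proof uses no Gauss map, no level curves and no differential inequality. It applies unchanged to immersed annuli in any codimension.
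\end{abstract}
\maketitle

\section{Introduction}
Rotating a catenary about its directrix produces the catenoid,
\begin{equation*}
Cat=\set{(\cosh t\cos\theta,\ \cosh t\sin\theta,\ t)\,:\, t,\theta\in\Real}\subset\Real^3.
\end{equation*}
Among complete embedded minimal surfaces of finite total curvature, it is singled out by having two ends (R. Schoen \cite{Sch}), and also by being non-planar of genus zero (F. J. L\'opez and A. Ros \cite{LR}). J. Bernstein and C. Breiner \cite{BB} found that one of its bounded pieces is singled out by an area inequality. Our purpose is to give a simpler proof of their result.

Let $\Omega$ be the open region between two parallel planes. The problem is invariant under similarities, so throughout we take $\Omega=\set{|x_3|<1}$. As in \cite{BB}, $\mathcal{A}(\Omega)$ is the class of smoothly embedded open minimal annuli $\Sigma\subset\Omega$ with $\overline{\Sigma}\setminus\Sigma\subset\partial\Omega$. Neither boundedness nor boundary regularity is assumed. For $T>0$, this class contains
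\begin{equation*}
C_T=\tfrac{1}{T}\left(Cat\cap\set{|x_3|<T}\right),
\end{equation*}
whose area is
\begin{equation*}
A(T)=\frac{2\pi}{T^2}\int_{-T}^T\cosh^2t\,dt=\frac{\pi(2T+\sinh 2T)}{T^2}.
\end{equation*}
Let $\beta$ be the positive root of $\beta\tanh\beta=1$. The surface $C_{MS}=C_\beta$ is the maximally symmetric marginally stable piece of the catenoid, scaled to span $\Omega$.

\begin{thm}[{\cite[Theorem 1.1]{BB}}]\label{MainThm}
Every $\Sigma\in\mathcal{A}(\Omega)$ satisfies
\begin{equation*}
\HH^2(\Sigma)\geq\HH^2(C_{MS}).
\end{equation*}
Equality holds exactly for the horizontal translates of $C_{MS}$.
\end{thm}

The proof in \cite{BB} rests on an inequality of R. Osserman and M. Schiffer \cite{OS}, $L''\geq L$, for the lengths of the coordinate circles of a minimal annulus. That inequality comes from the Weierstrass representation, and it is combined with a transversality lemma, an ODE comparison and the co-area formula. J. Lee and E. Yeon \cite{LY} recently reproved it in all codimensions, using Fenchel's theorem and Wirtinger's inequality.

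The shortest earlier proof of Theorem \ref{MainThm} that we know is due to J. Choe and B. Daniel \cite{CD}. They take the height as a conformal coordinate and express the metric through the Gauss map $g$. They then find the slope of the mean of $\log|g|$ from the rotation numbers of the level curves, apply Jensen's inequality, and center the resulting catenoid in the slab. Their method also reaches many surfaces of higher topology, about which we say nothing.

We estimate the area directly from the Laurent series of a conformal parameterization. This gives the following bound, in which $\Flux(\Sigma)$ is the flux vector and $F_3$ is its vertical component (see Section \ref{FluxSec}).

\begin{thm}\label{FluxThm}
Let $\Sigma\in\mathcal{A}(\Omega)$ have finite area. Then $F_3>0$ and, with $T=2\pi/F_3$,
\begin{equation*}
\HH^2(\Sigma)\geq\frac{|\Flux(\Sigma)|^2}{F_3^2}\,A(T)\geq A(T).
\end{equation*}
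If $\HH^2(\Sigma)=A(T)$, then $\Sigma$ is a horizontal translate of $C_T$.
\end{thm}

Theorem \ref{MainThm} follows by one differentiation.

\begin{proof}[Proof of Theorem \ref{MainThm}]
We may assume that $\Sigma$ has finite area. Since
\begin{equation*}
A'(T)=\frac{2\pi\sinh 2T}{T^3}\,(T\tanh T-1)
\end{equation*}
and $T\tanh T$ is strictly increasing, $A$ attains its minimum at $\beta$ and nowhere else. By Theorem \ref{FluxThm}, $\HH^2(\Sigma)\geq A(T)\geq A(\beta)=\HH^2(C_{MS})$. Equality forces $T=\beta$ and makes $\Sigma$ a horizontal translate of $C_\beta$. The converse is clear.
\end{proof}

Theorem \ref{FluxThm} is proved in Sections \ref{ScaleSec} and \ref{AreaSec}. The inequality itself can also be extracted from \cite{OS}; what we believe to be new is the direct proof in Section \ref{AreaSec}. Its ingredients have precedents. Power series were used to estimate the area of a minimal surface by T. Carleman \cite{Car}. Bounding the middle coefficient of a Laurent series by the others, when the square of the series has no constant term, is a step in \cite{OS} (see Case 1 in \cite[Appendix A]{BB}). There it is applied to scalar square roots of the Weierstrass data, on the way to $L''\geq L$. We apply it to the derivative of the immersion itself, where it gives the area bound at once. Normalizing by the flux and then minimizing over catenoids is the plan of \cite{BB}.

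Bernstein and Breiner also compare $\Sigma$ with an off-center catenoid. Theorem \ref{MainThm} does not need this refinement, but we include a brief proof of it in Appendix \ref{LevelApp}.

\section{The Conformal Scale of a Spanning Annulus}\label{ScaleSec}
Write $\mathbb{S}=\Real/2\pi\mathbb{Z}$ and $Z_T=(-T,T)\times\mathbb{S}$, with complex coordinate $\zeta=t+i\theta$.

\subsection{Flux in Conformal Coordinates}\label{FluxSec}
The flux of a minimal annulus $\Sigma$ is the integral of the unit conormal $\nu$ over a curve generating $H_1(\Sigma)$, with the sign chosen so that $F_3\geq0$. If $\XX:Z_T\to\Sigma$ is a conformal diffeomorphism, then $\XX$ is harmonic, and $\nu\,ds=\XX_t\,d\theta$ on each circle $\set{t}\times\mathbb{S}$. Thus, up to sign,
\begin{equation}\label{FluxEqn}
\Flux(\Sigma)=\int_0^{2\pi}\XX_t\,d\theta .
\end{equation}

\subsection{The Modulus}
We use two classical facts.
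\begin{enumerate}
\item \emph{Uniformization} \cite[IV.6]{FK}. A Riemann surface homeomorphic to an open annulus is conformal to $(a,b)\times\mathbb{S}$ for some $-\infty\leq a<b\leq\infty$.
\item \emph{Monotonicity} \cite[\S17]{Sim}. A minimal surface which is properly immersed in an open ball of radius $\epsilon$, and passes through its center, has area at least $\pi\epsilon^2$.
\end{enumerate}
They yield the relation between flux and modulus (compare \cite[Corollary 2.2]{BB}).

\begin{lem}\label{ScaleLem}
Let $\Sigma\in\mathcal{A}(\Omega)$ have finite area. There are $T\in(0,\infty)$ and a conformal diffeomorphism $\XX=(X_1,X_2,X_3):Z_T\to\Sigma$ such that $X_3\to\pm1$ uniformly as $t\to\pm T$, and
\begin{equation}\label{MeanEqn}
\frac{1}{2\pi}\int_0^{2\pi}X_3(t,\theta)\,d\theta=\frac{t}{T}.
\end{equation}
In particular, $F_3=2\pi/T$.
\end{lem}
\begin{proof}
For $\epsilon>0$, the set $\Sigma\cap\set{|x_3|\leq1-\epsilon}$ is closed in $\Real^3$. It is also bounded, since otherwise infinitely many disjoint $\epsilon$-balls would each contain area at least $\pi\epsilon^2$. So it is compact. Hence, if $\XX:(a,b)\times\mathbb{S}\to\Sigma$ is a conformal diffeomorphism, then $|X_3|\to1$ uniformly at each end. By connectedness, $X_3$ has a uniform limit, $1$ or $-1$, at each end.

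The mean $m(t)$ of the harmonic function $X_3(t,\cdot)$ is affine in $t$. It takes values in $(-1,1)$ and has the same limits as $X_3$, so it is not constant. Therefore $(a,b)$ is bounded and the two limits are opposite. Translating $t$, and replacing $\zeta$ by $-\zeta$ if necessary, gives \eqref{MeanEqn}. Finally, $F_3=2\pi m'=2\pi/T$ by \eqref{FluxEqn}.
\end{proof}

\section{The Area and the Laurent Coefficients}\label{AreaSec}
The following estimate makes no reference to a slab.

\begin{prop}\label{AreaProp}
Let $\XX:Z_T\to\Real^3$ be a conformal harmonic immersion and let $c_0=\frac{1}{2\pi}\int_0^{2\pi}\XX_t\,d\theta$. Then
\begin{equation*}
\Area(\XX)\geq\pi(2T+\sinh2T)\,|c_0|^2 .
\end{equation*}
If equality holds, then
\begin{equation}\label{CatEqn}
\XX=p+t\,c_0+\cosh t\,(v\cos\theta+w\sin\theta),
\end{equation}
where $p\in\Real^3$ and $v,w,c_0$ are mutually orthogonal vectors of the same length.
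\end{prop}
\begin{proof}
As $\XX$ is harmonic, $\Phi=\XX_t-i\XX_\theta$ is holomorphic on $Z_T$, so
\begin{equation*}
\Phi=\sum_{k\in\mathbb{Z}}c_ke^{k\zeta},\qquad c_k\in\mathbb{C}^3.
\end{equation*}
The constant term is the real vector $c_0$ of the statement, because $\XX_\theta$ has mean zero. Conformality says that $\Phi\cdot\Phi=0$, where the dot is the complex bilinear product. The constant term of this identity is $|c_0|^2+2\sum_{k\geq1}c_k\cdot c_{-k}=0$. Taking real parts and completing squares gives
\begin{equation}\label{ConfEqn}
\sum_{k\neq0}|c_k|^2=|c_0|^2+\sum_{k\geq1}|c_k+\overline{c_{-k}}|^2\geq|c_0|^2 .
\end{equation}
The area element is $\frac12|\Phi|^2\,dt\,d\theta$, so Parseval's identity gives
\begin{equation}\label{ParsevalEqn}
\Area(\XX)=\pi\sum_{k\in\mathbb{Z}}|c_k|^2\int_{-T}^Te^{2kt}\,dt
=2\pi T|c_0|^2+\pi\sum_{k\neq0}\frac{\sinh2kT}{k}\,|c_k|^2 .
\end{equation}
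The weights in the last sum are at least $\sinh2T$, and strictly larger when $|k|\geq2$. Together with \eqref{ConfEqn}, this proves the inequality.

Equality forces $c_k=0$ for $|k|\geq2$ and $c_{-1}=-\overline{c_1}$. Integrating $\Phi$, we get
\begin{equation*}
\XX=p+\re\left(c_0\zeta+c_1e^{\zeta}+\overline{c_1}e^{-\zeta}\right),
\end{equation*}
which is \eqref{CatEqn} with $2c_1=v-iw$. At $t=0$, the vectors $\XX_t=c_0$ and $\XX_\theta=w\cos\theta-v\sin\theta$ are orthogonal and of equal length for every $\theta$. Hence $v,w,c_0$ are mutually orthogonal and of equal length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FluxThm}]
Apply Proposition \ref{AreaProp} to the map $\XX$ of Lemma \ref{ScaleLem}. Here $2\pi c_0=\Flux(\Sigma)$ and $c_0\cdot\eE_3=1/T$, so
\begin{equation*}
\HH^2(\Sigma)\geq T^2|c_0|^2A(T)=\frac{|\Flux(\Sigma)|^2}{F_3^2}\,A(T)\geq A(T).
\end{equation*}
If $\HH^2(\Sigma)=A(T)$, then $c_0=\eE_3/T$ and \eqref{CatEqn} holds. Thus $\Sigma=p+C_T$, and $p$ is horizontal by \eqref{MeanEqn}.
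\end{proof}

This completes the proof of Theorem \ref{MainThm}.

\begin{rem}
Embeddedness entered only through the properness of $\XX$ as a map into $\Omega$, and the dimension was never used. So Theorems \ref{MainThm} and \ref{FluxThm} hold for minimal annuli properly immersed in $\set{|x_n|<1}\subset\Real^n$, $n\geq3$, with area counted with multiplicity. The extremal surfaces are the same catenoids, lying in three-dimensional affine subspaces parallel to $\eE_n$. This covers the annuli with figure-eight level curves asked about in \cite[Problem 2]{CD}, which E. Matinpour \cite{Mat} treated when the flux is vertical.
\end{rem}

\appendix
\section{Comparison at the Shortest Level Curve}\label{LevelApp}
Nothing above depends on this appendix. The argument follows the outline of \cite{BB}, and the square roots in it come from \cite{OS}; antiperiodic square roots are also used in \cite{LY}. For an embedded annulus in a slab, Parseval's identity reduces the inequality $L''\geq L$ to one line.

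\begin{thm}[{\cite[Theorem 1.3]{BB}}]
Let $\Sigma\in\mathcal{A}(\Omega)$. Suppose that the function $h\mapsto\HH^1(\Sigma\cap\set{x_3=h})$, extended to $h=\pm1$ by lower limits, is least at $h_0\in[-1,1]$. Let $C$ be a vertical catenoid with flux $(0,0,F_3)$ and with its neck at height $h_0$. Then $\HH^2(\Sigma)\geq\HH^2(C\cap\Omega)$. Equality holds exactly for the horizontal translates of $C\cap\Omega$.
\end{thm}
\begin{proof}
We may assume that the area is finite and take $\XX$ and $T$ from Lemma \ref{ScaleLem}. By the maximum principle, $X_3=t/T$. Put $t_0=Th_0$ and $Y=T(X_1+iX_2)$. Write $T(\XX_t-i\XX_\theta)=(\phi_1,\phi_2,1)$ and $g=\phi_1+i\phi_2$. Conformality gives $g\,(\phi_1-i\phi_2)=-1$. Hence the holomorphic function $g$ has no zeros, and
\begin{equation}\label{YEqn}
Y_t=\tfrac12\left(|g|-|g|^{-1}\right)\frac{g}{|g|},\qquad
Y_\theta=i\rho\,\frac{g}{|g|},\qquad
\rho=\tfrac12\left(|g|+|g|^{-1}\right)\geq1 .
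\end{equation}
Here $\rho$ is the conformal factor of $T\XX$.

Each $Y(t,\cdot)$ is a simple closed regular plane curve, so its tangent has winding number $\pm1$, and so does $g(t,\cdot)$. Thus $g^{1/2}$ and $g^{-1/2}$ change sign under $\theta\mapsto\theta+2\pi$, and they expand in the functions $e^{k\zeta/2}$ with $k$ odd. By Parseval's identity, the length of $Y(t,\cdot)$ is
\begin{equation*}
L(t)=\int_0^{2\pi}\rho\,d\theta=\sum_{k\text{ odd}}m_ke^{kt},\qquad m_k\geq0 .
\end{equation*}
Hence $L''\geq L\geq2\pi$.

Since $L$ is convex and least at $t_0$, we have $L'(s)(t-s)\geq0$ whenever $s$ lies strictly between $t_0$ and $t$. For such $s$,
\begin{align*}
L(t)&=L(s)\cosh(t-s)+L'(s)\sinh(t-s)+\int_s^t\sinh(t-r)\,(L''-L)(r)\,dr\\
&\geq2\pi\cosh(t-s).
\end{align*}
Letting $s\to t_0$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation*}
T^2\HH^2(\Sigma)=\int_{Z_T}\rho^2\geq\frac{1}{2\pi}\int_{-T}^TL^2\,dt
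\geq2\pi\int_{-T}^T\cosh^2(t-t_0)\,dt=T^2\HH^2(C\cap\Omega).
\end{equation*}

Equality forces $\rho=\cosh(t-t_0)$. As $\log|g|$ is harmonic, it then equals $\sigma(t-t_0)$ for a fixed sign $\sigma$. So $g=e^{\sigma(\zeta-t_0)+i\alpha}$ for some $\alpha\in\Real$. By \eqref{YEqn}, $Y$ differs from $\sigma\cosh(t-t_0)e^{i(\sigma\theta+\alpha)}$ by a constant. That is, $\Sigma$ is a horizontal translate of $C\cap\Omega$. The converse is clear.
\end{proof}

\end{document}
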